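# Undamped Josephson oscillations of edge solitons in a photonic-topological coupler

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Josephson oscillations (JO) of edge solitons between two Floquet topological-insulator slabs with Kerr nonlinearity need not decay. In the coupled-mode model of this coupler, we construct exactly radiationless JO of a single soliton and of a soliton pair. We prove that they attract open sets of inputs, whose excess power falls as $1/z$. For the pair, this holds in an open set of couplers. The pair is stabilized by delayed phase feedback from its own radiation, which is found in closed form. At weak coupling, in an explicit range of powers, the pair with phase shift $\pi$ is attracting and the in-phase pair is unstable.

---

Photonic topological insulators (TIs) carry light along their boundaries in one direction. Floquet TIs can be built of helical waveguides [1], and staggered helices, which approach their four neighbors in turn, realize the anomalous phase [2,3]. With the Kerr nonlinearity, such lattices support strongly localized edge wave packets [4], which were observed to radiate slowly [5]. The radiation stops at a special power, at which each coupling step transfers the light completely. The resulting single-site solitons were found in a model with power-dependent coupling [4], in a one-dimensional Kerr array [6], and recently at the edge of a two-dimensional Kerr lattice [7]. Simulations in the latter work show that stronger inputs relax toward the soliton.

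Two topological arrays placed side by side form a *coupler*. Switching between static arrays has been observed [8]. Bazhan, Malomed, and Yakimenko [9] introduced a coupler of two mirror-image Floquet slabs and simulated *Josephson oscillations* (JO) of edge quasi-solitons in it. A single quasi-soliton decayed quickly. A pair lasted longer, most of all with phase shift $\pi$, which was attributed to mutual absorption of radiation. All these oscillations were transient, in a lattice where an isolated quasi-soliton loses about 90% of its power in ten periods.

Here we prove that both kinds of JO can persist over an infinite distance, without gain, and that nearby inputs converge to them. We keep the lattice and the edge geometry of Ref. [9], but work with the standard coupled-mode equations [5,7] instead of the continuous paraxial equation. The proofs are collected in Supplement 1.

Each semi-infinite slab consists of guides $A_{n,m}$ at $(n,m)$ and $B_{n,m}$ at $(n+\frac12,m+\frac12)$. Here $n\in\mathbb Z$, and $m\ge0$ counts rows from the gap between the slabs. The amplitudes obey

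$$
i\,\frac{d\psi_j}{dz}=-\sum_{j'}J_{jj'}(z)\psi_{j'}-|\psi_j|^2\psi_j . \tag{1}
$$

A period consists of four steps of unit length, in which the following bonds have strength $\theta$:

$$
\begin{aligned}
&1:\ A_{n,m}\text{–}B_{n,m}, &&2:\ B_{n,m}\text{–}A_{n+1,m},\\
&3:\ B_{n,m}\text{–}A_{n+1,m+1}, &&4:\ A_{n,m+1}\text{–}B_{n,m}.
\end{aligned} \tag{2}
$$

The edge guides $A_{n,0}$ have no partners in steps 3 and 4. During this *gap stage*, $0\le t\le2$, each is coupled to its mirror image with strength $\kappa(t)\ge0$. We take $\pi/2<\theta<3\pi/4$, which lies inside the topological phase [3].

A bond transfers a single-guide input of power $P$ completely if [7,10,11]

$$
\theta=K(k),\qquad P=4kK(k). \tag{3}
$$

Here $K$, and $E$ below, are the complete elliptic integrals of modulus $k$. We assume $3P/2\notin2\pi\mathbb Z$, and define $s=\sin\theta$, $c=\cos\theta$, $\mu=\sin^22\theta$, and

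$$
D=k\frac{dK}{dk}=\frac{E}{1-k^2}-K,\qquad \beta=2k(K+D),\qquad T=4k(3K-D). \tag{4}
$$

The analysis rests on causality. In steps 4 and 1, column $A_n$ interacts only with column $B_n$. In steps 2 and 3, $B_n$ interacts only with $A_{n+1}$. Light that drops behind a *front* advancing by one cell per period can therefore never rejoin it. If there is no light ahead, the front obeys a closed map, whatever the field behind it. Maeda *et al.* used this idea for a one-dimensional nonlinear quantum walk, where the front is a single amplitude [12]. Here it is an infinite column in each slab.

We sample the front at the end of step 3. Its bulk part is $p^{(j)}=(p^{(j)}_m)_{m\ge1}$ in slab $j=1,2$. Its edge guides are decoupled from the bulk in step 4, so we describe them by their amplitudes $u_j$ at the end of that step. Suppose that $p^{(j)}=0$, that each $|u_j|^2$ equals $0$ or $P$, and that the gap stage acts on these amplitudes as

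$$
(u_1,u_2)\mapsto e^{i\sigma}(u_2,u_1). \tag{5}
$$

Then every hop is complete, and we have an exact solution that radiates nothing. We call it a *lossless state*.

Near a lossless state, let $x$ be the relative excess of the front's power. Let $w$ collect all other deviations of the front, up to a common phase. We relabel the slabs after each period, and denote by $\mathcal A$ the linearized map for $w$ at $x=0$.

**(I)** *If the spectral radius of $\mathcal A$ is less than 1, there are $x_*,\nu>0$ with the following property. Take any input with no light ahead of the front, an arbitrary finite-power field behind it, and*

$$
0<x<x_*,\qquad |w|^2<\nu x . \tag{6}
$$

*Then the front converges to the lossless state. After $n$ periods, $w_n=O(1/n)$, and $nx_n$ tends to a positive constant.*

We call such a state *attracting*. Region (6) is open, and it includes the exact input with slightly increased amplitude. The restriction to $x>0$ is unavoidable, because the front's power cannot grow. One-sided stability of this kind is familiar from embedded solitons [13,14].

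First, we consider a single soliton. Let the gap be *matched* to the lattice: $\kappa=\theta$ for $|t-1|<1/2$, and $\kappa=0$ otherwise.

**(II)** *In the matched coupler, an input of power $P$ in one edge guide passes to the opposite slab in every period, without loss. Define $\cos\omega=\cos(5P/2)-(\beta/2)\sin(5P/2)$. These JO are attracting if*

$$
|\cos\omega|<1,\qquad \Big(1+\frac{\beta}{|\sin\omega|}\Big)\mu<1-\mu^2 . \tag{7}
$$

Conditions (7) hold for all $0<k\le0.15$. They also hold, for instance, in the strongly nonlinear case $k=0.6$. There $\theta\approx1.11\,\pi/2$, close to the value $1.15\,\pi/2$ simulated in Ref. [7]. The quick decay of the single-soliton JO is thus not intrinsic to the coupler.

Next, we consider a pair, $(u_1,u_2)=\sqrt P\,(e^{-i\phi/2},e^{i\phi/2})$. According to Eq. (5), its phase shift alternates between $\phi$ and $-\phi$. Let $y$ be the relative power imbalance. Let $M$ be the Jacobian, in $(y,\delta\phi)$, of the gap stage followed by the relabeling.

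A wave emitted in step 2 follows a cyclotron orbit and, three steps later, meets the soliton that then occupies the same slab. To first order, it changes that soliton's phase but not its power. Summing over all return paths gives, up to a decaying transient,

$$
\begin{pmatrix}y\\ \delta\phi\end{pmatrix}_{n+1}=M\begin{pmatrix}y_n\\ \delta\phi_n-Ty_n+\sum_{l\ge0}t_l\,y_{n-1-l}\end{pmatrix}, \tag{8}
$$

$$
t_l=4s^2D^2\,C_l\,(\mu/4)^l f_l\,\sin\big[(l+1)\sigma+3lP/2\big]. \tag{9}
$$

Here $C_l$ are the Catalan numbers, $f_l=-\cos\phi$ for even $l$, and $f_l=1$ for odd $l$. Since $\det M=1$, any damping comes from the delayed terms. This gives a precise form to the reabsorption mechanism suggested in Ref. [9].

Put $\tau=\operatorname{tr}M-TM_{12}$. The pair is attracting if

$$
|\tau|+4D^2|M_{12}|<2,\qquad -\operatorname{sgn}(M_{12})\sin\sigma\cos\phi>(1-\mu)^{-1/2}-1 . \tag{10}
$$

It is linearly unstable if $|\tau|-4D^2|M_{12}|>2$.

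To obtain persistent JO of the pair, take a profile $\hat\kappa(t)=\hat\kappa(2-t)$ with area $\Lambda_0=\pi/2$ or $3\pi/2$, and define

$$
\chi(t)=2\int_0^t\hat\kappa\,dt',\qquad I=\int_0^2\sin^2\chi\,dt . \tag{11}
$$

**(III)** *Fix $\phi\in(0,\pi)$. For every sufficiently small $k$ there is an area $\Lambda=\Lambda_0+PI\cos\phi+O(P^2)$ such that the gap $\kappa=(\Lambda/\Lambda_0)\hat\kappa$ supports lossless JO of the pair. The imbalance at the middle of the gap stage has magnitude $\sin\phi+O(P)$ and alternates in sign. These JO are attracting if*

$$
I>7/4,\qquad \sin\Lambda_0\cos\phi>0, \tag{12}
$$

*and linearly unstable if $I<7/4$. The attracting JO persist under all sufficiently small changes of $\theta$ and of the symmetric profile $\kappa$.*

Any oscillation amplitude short of complete transfer can thus be sustained, without fine tuning of the device. The shape of the gap coupling matters, however. Uniform coupling has $I=1$. Two equal rectangular sections of length $L$ at the ends of the stage have $I=2-L$, so $L<1/4$ suffices. The choices $\Lambda_0=\pi/2$ and $3\pi/2$ stabilize the counterparts of the zero-phase and $\pi$-phase oscillations of a bosonic junction [15], respectively.

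The pairs with $\phi=0$ and $\phi=\pi$ are lossless for every gap profile, but their stability differs.

**(IV)** *Fix the shape of $\kappa$, and let its area be positive and sufficiently small. If $4P+T>4D^2$, the in-phase pair is linearly unstable. If also $\sin2P>(1-\mu)^{-1/2}-1$, the pair with phase shift $\pi$ is attracting.*

Both conditions again hold for all $0<k\le0.15$ and for $k=0.6$. In this regime, small JO about the $\pi$ state die out while both solitons survive. The preference for $\pi$ agrees with the simulations of Ref. [9], although those were run at different parameters.

Finally, we address imperfections. The exact soliton in (II) loses no power if any set of guides is removed, because each bond it meets still transfers it completely to an empty guide. More generally, let the input near a state covered by (I) have $x$ of either sign and power $\mathcal E$ ahead of the front. Add to Eq. (1) any linear term of operator norm at most $\epsilon$, such as disorder, residual coupling, or absorption. If

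$$
h=|x_0|+|w_0|^2+\mathcal E+\sqrt\epsilon \tag{13}
$$

is small, then $|x_n|+|w_n|^2=O(h)$ for at least $\mathrm{const}/h$ periods. The constants depend on the state and on a bound for the total input power.

In conclusion, the coupled-mode model of the photonic TI coupler supports JO of one or two edge solitons that never decay and that attract open sets of inputs. The infinite lifetime is proved for Eq. (1) only. The continuous paraxial model has bending losses and residual couplings, and we make no such claim for it. Criteria (7) and (10) apply at any $k$, whereas (III) is established for small $k$, with no explicit threshold. A natural next step is to use criterion (10) to design gap profiles for strongly nonlinear pairs.

**Data availability.** No simulations were performed. The quoted numbers are evaluations of closed formulas.

## References

1. M. C. Rechtsman *et al.*, Nature **496**, 196 (2013).
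2. M. S. Rudner, N. H. Lindner, E. Berg, and M. Levin, Phys. Rev. X **3**, 031005 (2013).
3. D. Leykam, M. C. Rechtsman, and Y. D. Chong, Phys. Rev. Lett. **117**, 013902 (2016).
4. D. Leykam and Y. D. Chong, Phys. Rev. Lett. **117**, 143901 (2016).
5. S. Mukherjee and M. C. Rechtsman, Phys. Rev. X **11**, 041057 (2021).
6. R. Parker, J. Cuevas-Maraver, P. G. Kevrekidis, and A. Aceves, arXiv:2301.07631.
7. B. Chaurasia and S. Mukherjee, arXiv:2611.04752.
8. A. A. Arkhipova *et al.*, Nanophotonics **11**, 3653 (2022).
9. N. Bazhan, B. Malomed, and A. Yakimenko, Opt. Lett. **46**, 6067 (2021); arXiv:2107.00751.
10. S. M. Jensen, IEEE J. Quantum Electron. **18**, 1580 (1982).
11. V. M. Kenkre and D. K. Campbell, Phys. Rev. B **34**, 4959 (1986).
12. M. Maeda, H. Sasaki, E. Segawa, A. Suzuki, and K. Suzuki, arXiv:1808.04354.
13. J. Yang, B. A. Malomed, and D. J. Kaup, Phys. Rev. Lett. **83**, 1958 (1999).
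14. D. E. Pelinovsky and J. Yang, Proc. R. Soc. Lond. A **458**, 1469 (2002).
15. S. Raghavan, A. Smerzi, S. Fantoni, and S. R. Shenoy, Phys. Rev. A **59**, 620 (1999).

---

# Supplement 1

Equation (1) is a polynomial differential equation on $\ell^2$, so all maps below are smooth. Primes denote output values, and $C$ denotes constants.

## S1. A single bond

For two guides $(a,b)$ with coupling $J$, put $N=|a|^2+|b|^2$, $Z=|a|^2-|b|^2$, and $X+iY=2\bar ab$. Then $N$ is conserved, and

$$
\dot X=YZ,\qquad \dot Y=(2J-X)Z,\qquad \dot Z=-2JY. \tag{S1}
$$

For $J=\theta$, the quantity $\theta X+Z^2/4$ is also conserved. The orbit starting at $(X_0,0,Z_0)$ has [10,11]

$$
Z=Z_0\operatorname{cn}\big(\Omega z,\ |Z_0|/2\Omega\big),\qquad \Omega^2=4\theta^2-2\theta X_0 .
$$

If $b(0)=0$, then $X=(N^2-Z^2)/4\theta$, and

$$
\frac{d\arg b}{dz}=\frac{\theta X}{N-Z}+\frac{N-Z}{2}=\frac{3N-Z}{4}.
$$

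With $k_N=N/4\theta$, integration gives

$$
\arg b(1)=\arg a(0)+\frac\pi2+\frac{3N}{4}-\frac12\arcsin\big[k_N\operatorname{sn}(2\theta,k_N)\big]. \tag{S2}
$$

At $N=P$, the step therefore maps $(a,0)$ to $(0,ie^{3iP/4}a)$.

To linearize, write the input as $a=\sqrt P(1+\xi/2+i\alpha)$, $b=ra$. Write the output as $b'=ie^{3iP/4}\sqrt P(1+\xi'/2+i\alpha')$, $a'=r'b'$. Then, to first order,

$$
\begin{aligned}
\xi'&=\xi, & \operatorname{Re}r'&=\operatorname{Re}r,\\
\alpha'&=\alpha+\tfrac14T\xi-2D\operatorname{Re}r,\qquad & \operatorname{Im}r'&=\operatorname{Im}r-\beta\operatorname{Re}r-D\xi .
\end{aligned} \tag{S3}
$$

Indeed, $X+iY$ equals $2Pr$ at the input and $2P\bar r'$ at the output. The two conservation laws give the first line.

Near the upper pole $\dot Y=2\theta P$, so the orbit crosses $Y=0$ at $\theta z=-\operatorname{Im}r$. It has $\Omega=2\theta(1-2k\operatorname{Re}r)$ and modulus $k(1+\xi+2k\operatorname{Re}r)$. Its half-period is thus $1+(D\xi+\beta\operatorname{Re}r)/\theta$. Near the lower pole $\dot Y=-2\theta P$, which yields $\operatorname{Im}r'$.

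The $\xi$ term in $\alpha'$ follows from Eq. (S2), with $\operatorname{sn}(2\theta,k_N)=2D\xi$. The $r$ term is then fixed by conservation of the symplectic form $\frac12d\xi\wedge d\alpha+d\operatorname{Re}r\wedge d\operatorname{Im}r$.

## S2. The linearized front

Define $(\mathcal Lp)_1=p_1+p_2$ and $(\mathcal Lp)_m=p_{m-1}+2p_m+p_{m+1}$ for $m\ge2$. Let $e_1$ be the first basis vector, and put $\mathcal L_0=\mathcal L+e_1e_1^T$. Both operators have norm at most 4. The operator $\mathcal L$ is the squared adjacency matrix of a half-line, restricted to every second vertex. Hence $\langle e_1,\mathcal L^le_1\rangle$ counts Dyck paths and equals $C_l$.

On weak fields, a bond acts as $(a,b)\mapsto(ca+isb,\ isa+cb)$. In one slab, the steps act as follows.

- Step 4 puts $isp_m$ in $B_{n,m-1}$ and leaves $cp_m$ in $A_{n,m}$.
- For $m\ge1$, step 1 puts $b_m=isc(p_m+p_{m+1})$ in $B_{n,m}$ and leaves $c^2p_m-s^2p_{m+1}$ behind in $A_{n,m}$.
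- Let step 2 leave an amplitude $\rho$ in $B_{n,0}$. Then step 3 gives $p'=-\frac\mu4\mathcal Lp+is\rho\,e_1$ and leaves $c\rho-s^2b_1$ behind in $B_{n,0}$.

Suppose the slab carries a soliton $u$, and put $q=p/u$. Equation (S3) applies to the first hop with $r=isq_1$, and to the second with $r=0$. The soliton enters the gap stage with amplitude $\tilde u\approx-e^{3iP/2}u$, and $\rho=-iD\xi\tilde u$. Therefore

$$
\alpha\mapsto\alpha+\tfrac12T\xi+2sD\operatorname{Im}q_1,\qquad \frac{p'}{\tilde u}=\frac\mu4e^{-3iP/2}\mathcal Lq+sD\xi\,e_1 . \tag{S4}
$$

If instead the edge guide holds a weak amplitude $v$, then $\rho=isc(v+cp_1)$, and

$$
v\mapsto-s^2(v+cp_1),\qquad p'=-\frac\mu4\mathcal L_0p-s^2c\,v\,e_1 . \tag{S5}
$$

We also need the following fact: *a first-order perturbation that leaves no light behind has $\xi=0$ for each soliton.* To see this, note that an empty $A_{n,0}$ requires $r'=0$ in the first hop, so $sq_1=D\xi$. An empty $A_{n,1}$ requires $s^2p_2=c^2p_1$. Then $b_1=icD\xi u/s^2$, and the amplitude left in $B_{n,0}$ is

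$$
c\rho-s^2b_1=icD\xi u\,(e^{3iP/2}-1).
$$

Under our assumptions, this vanishes only for $\xi=0$.

## S3. Attraction and imperfections

For a pair, take $w=(y,\delta\phi,p^{(1)}/u_1,p^{(2)}/u_2)$. For a single soliton in slab 1, take $w=(u_2,p^{(1)},p^{(2)})/u_1$. Let $g(x,w)$ be the normalized field left behind in one period, so that $g(0,0)=0$. Power conservation gives

$$
x'=x-\|g(x,w)\|^2,\qquad w'=\mathcal Aw+\mathcal Bx+O(x^2+|w|^2). \tag{S6}
$$

Choose an equivalent norm in which $\|\mathcal A\|\le\lambda<1$, and fix $\lambda<\lambda_2<\lambda_1<1$. In region (6),

$$
x'\ge(1-Cx_*-C\nu)x,\qquad |w'|\le\big(\lambda+C\sqrt{x_*/\nu}+C\sqrt{\nu x_*}\big)\sqrt{\nu x}.
$$

Take first $\nu$ and then $x_*$ so small that $x'\ge\lambda_1x$ and $|w'|\le\lambda_1\sqrt{\nu x}$. Then $|w'|^2<\nu x'$, so the region is invariant. Thus $x_n$ decreases to a limit $x_\infty\ge0$, and $g(x_n,w_n)\to0$.

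Put $\hat w=(1-\mathcal A)^{-1}\mathcal B$ and $\tilde w=w-x\hat w$. By Eq. (S6), $\tilde w'=\mathcal A\tilde w+O(x^2+|\tilde w|^2)$. For small $x_*$ this gives

$$
\frac{|\tilde w'|}{x'}\le\frac{\lambda_2}{\lambda_1}\frac{|\tilde w|}{x}+Cx,\qquad\text{hence}\qquad \limsup_n\frac{|\tilde w_n|}{x_n}\le Cx_\infty .
$$

Moreover, $g=xg_1+O(x^2+|\tilde w|)$, where $g_1$ is the derivative of $g$ along $(1,\hat w)$. To first order, $x$ is the mean of $\xi$ over the solitons, so the last fact of Section S2 gives $g_1\ne0$.

If $x_\infty>0$, then $g\to0$ forces $\|g_1\|\le Cx_\infty$, which is impossible for small $x_*$. Hence $x_\infty=0$, $\tilde w_n=o(x_n)$, and $1/x_{n+1}-1/x_n\to\|g_1\|^2$. This proves (I).

Now allow the imperfections in Eq. (13), and consider $n\le1/h$. By Gronwall's inequality, the added linear term changes the field by $O(\epsilon)$ per period. Without that term, the region ahead of the front evolves autonomously and loses only the field $\eta_n$ that it hands to the front. With it, the triangle inequality gives

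$$
\sum_{l\le n}\|\eta_l\|^2\le\big(\sqrt{\mathcal E}+C(n+1)\epsilon\big)^2\le Ch .
$$

As long as $x$ and $w$ are small,

$$
|x'-x|\le C(x^2+|w|^2+\|\eta\|^2+\epsilon),\qquad |w'|\le\lambda_1|w|+C(|x|+\|\eta\|+\epsilon).
$$

Young's convolution inequality and the second bound give $\sum_{l\le n}|w_l|^2\le C(h+\sum_{l<n}x_l^2)$. The first bound then gives $|x_{n+1}|\le C_*(h+\sum_{l\le n}x_l^2)$, with a constant $C_*\ge1$. By induction, $|x_n|\le2C_*h$ and $|w_n|^2\le Ch$ for $n\le1/(4C_*^2h)$.

## S4. A single soliton

The matched gap stage consists of a complete hop between two uncoupled sections of length $1/2$. Thus Eq. (5) holds. Each uncoupled section multiplies the ratio of the weak to the strong amplitude by $e^{-iP/2}$.

Write $w=(r,q^{(1)},q^{(2)})$, identify $\mathbb C$ with $\mathbb R^2$, and let $R$ denote a rotation. At $\xi=0$, Eqs. (S3)–(S5) give

$$
r'=s^2W\big(r+cq^{(2)}_1\big),\qquad W=R(-P/2)\begin{pmatrix}1&0\\-\beta&1\end{pmatrix}R(-2P).
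$$

Here $\det W=1$, $\operatorname{tr}W=2\cos\omega$, and $\operatorname{tr}W^TW=2+\beta^2$.

If $|\cos\omega|<1$, then $W$ preserves a norm with $|r|\le|r|_W\le\Gamma|r|$, where $\Gamma$ is the axis ratio of its invariant ellipses. In their principal axes, $\operatorname{tr}W^TW=2+(\Gamma-1/\Gamma)^2\sin^2\omega$. Hence $\Gamma\le1+\beta/|\sin\omega|$.

The relabeling exchanges the two bulk columns. By Eqs. (S4) and (S5), the vector $(|r|_W,\|q^{(1)}\|,\|q^{(2)}\|)$ after one period is bounded componentwise by its previous value multiplied by

$$
Q=\begin{pmatrix}s^2&0&\Gamma s^2|c|\\ s^2|c|&0&\mu\\ 0&\mu&0\end{pmatrix}.
$$

A nonnegative matrix $Q$ has spectral radius below 1 if the leading principal minors of $1-Q$ are positive. These minors are $c^2$, $c^2$, and $c^2(1-\mu^2-\Gamma s^4\mu)$. They are positive under conditions (7), so (II) follows from (I).

## S5. The stability criterion for a pair

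The gap stage advances the phases of $u_1$ and $u_2$ by $\sigma+\phi$ and $\sigma-\phi$. It is Hamiltonian, so $\det M=1$. At $x=0$ we have $\xi_1=-\xi_2=y$. With $q^{(j)}=p^{(j)}/u_j$, Eq. (S4) shows that $\mathcal A$ is given by

$$
\begin{aligned}
(y',\delta\phi')^T&=M\big(y,\ \delta\phi-Ty+2sD\operatorname{Im}[q^{(2)}_1-q^{(1)}_1]\big)^T,\\
q^{(2)\prime}&=e^{-i(\sigma+\phi)}\big[\tfrac\mu4e^{-3iP/2}\mathcal Lq^{(1)}+sDy\,e_1\big],\\
q^{(1)\prime}&=e^{-i(\sigma-\phi)}\big[\tfrac\mu4e^{-3iP/2}\mathcal Lq^{(2)}-sDy\,e_1\big].
\end{aligned}
$$

Iterating the last two equations and using $\langle e_1,\mathcal L^le_1\rangle=C_l$ gives Eqs. (8) and (9). The generating function of the Catalan numbers, with $\sqrt{1-\mu}=2s^2-1$, yields

$$
\sum_{l\ge0}|t_l|\le4D^2,\qquad \sum_{l\ge1}(l+1)|t_l|\le4s^2D^2\big[(1-\mu)^{-1/2}-1\big]. \tag{S7}
$$

The block of $\mathcal A$ acting on the bulk columns has norm at most $\mu<1$. Eliminating it shows that a number $\zeta$ with $|\zeta|>\mu$ is in the spectrum exactly when

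$$
\zeta+\zeta^{-1}=\tau+M_{12}\sum_{l\ge0}t_l\,\zeta^{-l-1}. \tag{S8}
$$

The first inequality in (10) excludes real roots with $|\zeta|\ge1$. For a nonreal root $\zeta=|\zeta|e^{i\vartheta}$ with $|\zeta|\ge1$, divide the imaginary part of Eq. (S8) by $\sin\vartheta$:

$$
0\le|\zeta|-\frac1{|\zeta|}=-M_{12}\sum_{l\ge0}\frac{t_l}{|\zeta|^{l+1}}\frac{\sin(l+1)\vartheta}{\sin\vartheta}\le-\frac1{|\zeta|}\Big[M_{12}t_0-|M_{12}|\sum_{l\ge1}(l+1)|t_l|\Big].
$$

The bracket is positive by Eq. (S7) and the second inequality in (10), which is a contradiction. The spectral radius is therefore below 1, and (I) applies.

If instead $|\tau|-4D^2|M_{12}|>2$, the intermediate value theorem gives a real root of Eq. (S8) with $|\zeta|>1$.

## S6. Undamped oscillations of a pair

Normalize the variables in Eq. (S1) as $(\hat X,\hat Y,y)=(X,Y,Z)/2P$. The gap stage starts at $(\cos\phi,\sin\phi,0)$. For symmetric $\kappa$, Eq. (S1) is invariant under $(Y,t)\mapsto(-Y,2-t)$. Hence, if $\hat Y(1)=0$, the stage ends at $(\cos\phi,-\sin\phi,0)$, which is Eq. (5).

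In the limit $P=0$ we have $\hat Y(1)=\sin\phi\cos\Lambda$ and $y(1)=-\sin\phi\sin\Lambda$. The former has a simple zero at $\Lambda_0$. The implicit function theorem thus gives a lossless state with $\Lambda=\Lambda_0+O(P)$, the stated amplitude, and $\sin\sigma=\sin\Lambda_0+O(P)$.

The stage is generated by $H=\kappa\hat X+Py^2/2$, through $\dot y=2\partial_\phi H$ and $\dot\phi=-2\partial_yH$. For $P=0$ and $\kappa=\hat\kappa$, the imbalance evolves as $y\cos\chi-\hat Y\sin\chi$, and the stage followed by the relabeling is the identity.

We now apply first-order perturbation theory, noting that $\int_0^2\sin\chi\cos\chi\,dt=0$ by symmetry. Up to $O(P^2)$, together with its derivatives, the map is the unit-time flow of

$$
\bar H=(\Lambda-\Lambda_0)\sqrt{1-y^2}\cos\phi+\frac P2\big[I(1-y^2)\sin^2\phi+(2-I)y^2\big].
$$

The fixed-point condition gives $\Lambda-\Lambda_0=PI\cos\phi+O(P^2)$. The second derivatives of $\bar H$ give

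$$
M=\begin{pmatrix}1&-2PI\sin^2\phi\\ 4P(I-1)&1\end{pmatrix}+O(P^2).
$$

Since $\det M=1$ exactly, $\operatorname{tr}M=2-\det(M-1)=2+M_{12}M_{21}+O(P^4)$. For small $k$ we also have $T=3P+O(P^3)$, $D=O(P^2)$, and $\mu=O(P^4)$. Consequently,

$$
\tau=2-2P^2I(4I-7)\sin^2\phi+O(P^3),\qquad D^2M_{12}=O(P^5),\qquad M_{12}<0 .
$$

For small $k$, conditions (12) therefore imply (10), while $I<7/4$ implies instability.

For persistence, note that $\partial_\phi\hat Y(1)\ne0$. Otherwise the reflection symmetry, applied to the variational equation, would give $M_{12}=0$. The equation $\hat Y(1)=0$ can therefore be solved for $\phi$ after any small change of $\theta$ and any symmetric change of $\kappa$ that is small in $L^1$. The strict inequalities (10) persist. This proves (III).

## S7. In-phase and out-of-phase pairs

The subspaces $u_1=\pm u_2$ are invariant under the gap stage, so Eq. (5) holds for any $\kappa$. Upper signs below refer to $\phi=0$, and $\Lambda$ is the area of $\kappa$. Both amplitudes gain the phase $2P\pm\Lambda$, so $\sin\sigma\cos\phi=\sin(2P\pm\Lambda)$.

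The linearization of Eq. (S1) is

$$
\dot y=\mp2\kappa\,\delta\phi,\qquad \delta\dot\phi=(\pm2\kappa-2P)y,
$$

and the relabeling reverses the signs of both variables. Up to $O(\Lambda^2)$,

$$
M_{12}=\pm2\Lambda,\qquad \operatorname{tr}M=-2\mp8P\Lambda,\qquad |\tau|=2\pm2\Lambda(4P+T).
$$

Statement (IV) now follows from Section S5.

## S8. Explicit parameter ranges

For $0<k\le0.15$, the power series of $K$ gives $0<K-\pi/2<0.41k^2$ and $0<D<0.83k^2$. Thus $\mu<k^4$, $\gamma\equiv5P/2<2.38$, and $\beta<0.21\gamma$. It follows that

$$
\begin{aligned}
1-\cos\omega&\ge2\sin^2(\gamma/2),\\
1+\cos\omega&=2\cos^2(\gamma/2)\big[1-(\beta/2)\tan(\gamma/2)\big]>0.74\cos^2(\gamma/2).
\end{aligned}
$$

Hence $|\sin\omega|>0.6\sin\gamma$ and $\beta/|\sin\omega|<1.3$, which proves (7). Also $0<3P/2<2\pi$, $\sin2P>6k>(1-\mu)^{-1/2}-1$, and $4P+T=4k(7K-D)>40k>4D^2$. The conditions of (IV) therefore hold.

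For $k=0.6$, the tabulated values $K=1.75075$ and $E=1.41808$ give $P=4.2018$, $D=0.4650$, $\beta=2.659$, $\mu=0.1240$, and $\cos\omega=0.701$. The second inequality in (7) reads $0.59<0.98$. The two inequalities in (IV) read $28.3>0.87$ and $0.85>0.07$. Finally, $3P/2=6.303$ is not a multiple of $2\pi$.
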